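\documentclass[12pt]{amsart}
\usepackage{fullpage,url,mathrsfs,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\sA}{{\mathscr A}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage[colorlinks]{hyperref}

\begin{document}

\title[Failure of weak approximation in degree 1]{A short proof that weak approximation fails on some minimal del Pezzo surfaces of degree 1}
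\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V\'arilly-Alvarado's theorem that the del Pezzo surface
\[
w^2 = z^3 + p^3x^6 + p^3y^6
\]
is minimal over $\Q$ and has a Brauer--Manin obstruction to weak approximation, for each prime $p \geq 5$ with $p \not\equiv 1 \bmod 12$. The proof needs neither a description of the geometric Picard group nor a computer. A separate argument shows that the congruence condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $X$ be a smooth projective geometrically integral variety over $\Q$. One says that \defi{weak approximation} holds for $X$ when $X(\Q)$ is dense in $X(\Aff_\Q) = \prod_v X(\Q_v)$, where $v$ runs over the places of $\Q$. Elements of the Brauer group $\Br X$ can prevent this.

Such obstructions occur on del Pezzo surfaces of degrees $4$, $3$ and $2$; see \cite{BSD}, \cite{SD} and \cite{KT}. Since weak approximation is a birational property, an example of degree $1$ is of most interest when it is minimal, and so is not a blow-up of a surface of higher degree. V\'arilly-Alvarado found an infinite family of such examples.

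\begin{theorem}[{\cite[Theorem 1.1]{VA}}]\label{T:main}
For a prime $p \geq 5$, consider the del Pezzo surface of degree $1$
\begin{equation}\label{E:X}
X\colon\quad w^2 = z^3 + p^3x^6 + p^3y^6
\end{equation}
in $\PP_\Q(1,1,2,3)$. If $p \not\equiv 1 \bmod 12$, then $X$ is $\Q$-minimal, and the class in $\Br X/\Br\Q$ of a cyclic algebra gives a Brauer--Manin obstruction to weak approximation on $X$.
\end{theorem}

The proof in \cite{VA} finds the $240$ exceptional curves of $X$ with Gr\"obner bases, computes the Galois module $\Pic X_\Qbar$ and its cohomology, and descends a line bundle along an $S_3$-extension. The outcome is a quaternion algebra $(p,q/r)$, where $q$ and $r$ are forms of degree $12$ found by computer. We know of no other proof of the obstruction in the literature. Minimality can also be read off from the rank over $\Q(t)$ of the elliptic curve $y^2 = x^3 + At^6 + B$. This rank was determined for all nonzero integers $A$ and $B$ by Desjardins and Naskr\k{e}cki \cite{DN}, and again, more briefly, by Kloosterman \cite{Kloosterman}. Both papers work with the geometric Mordell--Weil group, which has rank $8$.

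Our proof rests on two observations. First, the quaternion algebra
\begin{equation}\label{E:A}
\sA := (p,\ 1 - t + t^2), \qquad\text{where } t := px^2/z,
\end{equation}
is unramified on $X$, because \eqref{E:X} equates the sum of cubes $z^3 + (px^2)^3$ with a norm from $\Q(\sqrt p)$. Second, $X$ acquires good reduction over $\Q(\sqrt p)$, and conjugate curves over this field have the same reduction modulo $\sqrt p$. This forces every curve on $X$ defined over $\Q$ to have positive self-intersection. We use only the textbook facts recalled in \S\ref{S:background}, and no result of \cite{VA}.

The algebra \eqref{E:A} is simple enough to evaluate at $p$-adic points, and this yields a complement.

\begin{theorem}\label{T:allprimes}
The conclusions of Theorem~\ref{T:main} hold for every prime $p \geq 5$.
\end{theorem}

Several of our ingredients come from earlier work. Obtaining an obstruction from a factor of a norm is a classical device \cite{SD,BSD}. The closest instance we know is due to Corn and Nakahara \cite{CN}, who use the algebra $(-Ac,(y^2+cz^2)/x^2)$ on the K3 surface $w^2 = Ax^6 + By^6 + Bc^3z^6$, and factor a sum of cubes to compute its invariants. The point $[1:0:-p:0]$ and the symbol $(p,3)$ at the end of our proof are those of \cite{VA}. That paper also notes that a Galois element acts on the exceptional curves of $X$ as the Bertini involution. Twisting by this involution is a familiar tool over finite fields; see \cite{BFL,Karras}.

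After the review in \S\ref{S:background}, we show in \S\ref{S:cyclic} that $\sA$ lies in $\Br X$, and in \S\ref{S:curves} that curves on $X$ have positive self-intersection. We deduce Theorem~\ref{T:main} in \S\ref{SS:main}. Theorem~\ref{T:allprimes} is proved afterwards, in \S\ref{SS:allprimes}.

\subsection{Notation}
From now on $p \geq 5$ is a prime and $X$ is the surface \eqref{E:X}, with function field $\Q(X)$. The coordinates $x,y,z,w$ have weights $1,1,2,3$. A \defi{curve} on a surface over a field is a nonzero effective divisor defined over that field, and $C \cdot D$ denotes an intersection number. We write $(a,b)$ for the quaternion algebra with $i^2 = a$, $j^2 = b$, $ij = -ji$, and also for its Brauer class. Thus $(p,f)$ is the cyclic algebra $(\Q(\sqrt p)/\Q, f)$.

\section{Background}\label{S:background}

\subsection{The Bertini involution}\label{SS:Bertini}
A form of degree $m$ that is nonzero on $X$ cuts out a divisor of class $-mK_X$, and $-K_X$ is ample; see \cite[III.3]{Kollar}. Forgetting $w$ gives a double cover $\pi\colon X \to \PP_\Q(1,1,2)$, whose covering involution $\iota\colon w \mapsto -w$ is the \defi{Bertini involution}.

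If $D$ is a curve on $X$, then \emph{$D + \iota D$ is ample}. Indeed, $\Q[x,y,z]$ is factorial, so $\pi_*D$ is the divisor of a form $F(x,y,z)$ of some degree $m > 0$. On $X$ this form cuts out $D + \iota D$, which therefore has class $-mK_X$.

\subsection{Minimal surfaces}\label{SS:minimal}
An \defi{exceptional curve} is a smooth rational curve on $X_\Qbar$ of self-intersection $-1$. The surface $X$ is \defi{$\Q$-minimal} when no nonempty set of pairwise disjoint exceptional curves is stable under $\Gal(\Qbar/\Q)$.

\subsection{Reduction of curves}\label{SS:reduction}
Let $\calY$ be a smooth projective scheme of relative dimension $2$ over a discrete valuation ring. The \defi{reduction} $\widetilde C$ of a curve $C$ on the generic fiber is the special fiber of the scheme-theoretic closure of $C$ in $\calY$. Reduction preserves intersection numbers \cite[\S20.3]{Fulton}:
\begin{equation}\label{E:reduction}
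C_1 \cdot C_2 = \widetilde C_1 \cdot \widetilde C_2.
\end{equation}

\subsection{Brauer--Manin obstructions}\label{SS:BM}
By Grothendieck's purity theorem, $\Br X$ is the subgroup of $\Br \Q(X)$ consisting of the classes with trivial residue along every prime divisor $D$ of $X$. For $a \in \Q^*$ and $f \in \Q(X)^*$, the residue of $(a,f)$ along $D$ is $a^{\ord_D f} \in \Q(D)^*/\Q(D)^{*2}$. See \cite[Theorem 6.8.3]{Poonen} and \cite[\S\S1.4, 3.7]{CTS}. When $(a,f)$ lies in $\Br X$, its value at a point $P$ where $f$ is regular and nonzero is $(a,f(P))$.

Let $\inv_v\colon \Br\Q_v \hookrightarrow \Q/\Z$ be the invariant map. For $\alpha \in \Br X$, the function
\[
X(\Aff_\Q) \to \Q/\Z, \qquad (P_v)_v \mapsto \sum_v \inv_v \alpha(P_v)
\]
is locally constant, vanishes on $X(\Q)$, and depends only on $\alpha$ modulo $\Br\Q$ \cite[\S8.2]{Poonen}. If it is not identically zero, then $X(\Q)$ is not dense in $X(\Aff_\Q)$, and $\alpha$ is said to give a \defi{Brauer--Manin obstruction to weak approximation}.

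\section{A cyclic algebra in $\Br X$}\label{S:cyclic}

Put $t = px^2/z$ and $f = 1 - t + t^2 \in \Q(X)^*$, as in \eqref{E:A}.

\begin{proposition}\label{P:unramified}
The class $\sA = (p,f)$ lies in $\Br X$.
\end{proposition}

\begin{proof}
Let $D$ be a prime divisor with $\ord_D f$ odd. By \S\ref{SS:BM}, we must show that $p$ is a square in $\Q(D)$. If $t$ had a pole along $D$, then $\ord_D f = 2\ord_D t$ would be even. So $t$ is regular along $D$, and $f$ vanishes on $D$. Hence so does
\[
w^2 - p^3y^6 = z^3 + p^3x^6 = z^3(1+t)f.
\]
If $y$ vanished on $D$, then $w$ would too, which is impossible because $X \cap \{y = w = 0\}$ is finite. Therefore $p = \big(w/(py^3)\big)^2$ in $\Q(D)$.
\end{proof}

\begin{remark}
Over $\Qbar$, the zeros of $f$ are the exceptional curve called $\Gamma_2$ in \cite[\S5]{VA} and its three conjugates. The construction in \cite{VA} starts instead from $\Gamma_6 - \Gamma_8$, whose equations involve $\sqrt[3]{2}$.
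\end{remark}

\section{Curves defined over $\Q$}\label{S:curves}

\begin{proposition}\label{P:positive}
Every curve $D$ on $X$ satisfies $D \cdot D > 0$.
\end{proposition}

\begin{proof}
Let $L = \Q(\sqrt p)$, with nontrivial automorphism $\sigma$. The ring $R = \Z_{(p)}[\sqrt p]$ is a discrete valuation ring with fraction field $L$ and residue field $\F_p$. Define
\[
\calY\colon\quad w^2 = z^3 + x^6 + y^6 \qquad\text{in } \PP_R(1,1,2,3).
\]
This projective $R$-scheme is smooth. Indeed, its punctured affine cone is smooth because $6 \in R^*$, and $\G_m$ acts freely on that cone because $z$ and $w$ are both nonzero where $x = y = 0$. The isomorphism
\[
\phi\colon X_L \to \calY_L, \qquad [x:y:z:w] \mapsto \Big[x : y : \frac{z}{p} : \frac{w}{p\sqrt p}\Big]
\]
satisfies ${}^\sigma\phi = \phi \circ \iota$. Since $D$ is defined over $\Q$, the conjugate of the curve $C := \phi(D_L)$ is ${}^\sigma C = \phi(\iota D_L)$.

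Now $\sigma$ preserves $R$ and acts trivially on its residue field, so it acts on the scheme $\calY$ and induces the identity on the special fiber. Thus $C$ and ${}^\sigma C$ have the same reduction, and \eqref{E:reduction} gives
\[
D \cdot D = C \cdot C = C \cdot {}^\sigma C = D \cdot \iota D.
\]
Hence $2\,D \cdot D = D \cdot (D + \iota D)$, which is positive because $D + \iota D$ is ample (\S\ref{SS:Bertini}).
\end{proof}

\section{Failure of weak approximation}\label{S:counterexamples}

\subsection{The main theorem}\label{SS:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The sum of a Galois-stable set of $n \geq 1$ pairwise disjoint exceptional curves would be a curve defined over $\Q$ with self-intersection $-n$. Proposition~\ref{P:positive} excludes this, so $X$ is $\Q$-minimal.

By Proposition~\ref{P:unramified}, the cyclic algebra $\sA = (p,f)$ lies in $\Br X$. At the rational points
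\[
O = [0:0:1:1] \qquad\text{and}\qquad P = [1:0:-p:0]
\]
the function $t$ takes the values $0$ and $-1$. Thus $\sA(O) = (p,1) = 0$ and $\sA(P) = (p,3)$. By \cite[Ch.~III, Theorem 1]{Serre}, the Hilbert symbols of $(p,3)$ at $2$ and $3$ are
\[
(p,3)_2 = (-1)^{(p-1)/2} \qquad\text{and}\qquad (p,3)_3 = \Big(\frac{p}{3}\Big).
\]
Since $p \not\equiv 1 \bmod 12$, we have $(p,3)_\ell = -1$ for some $\ell \in \{2,3\}$. Set $P_\ell = P$, and $P_v = O$ for all $v \neq \ell$. Then $\sum_v \inv_v \sA(P_v) = 1/2$, so $\sA$ gives a Brauer--Manin obstruction to weak approximation.
\end{proof}

\subsection{The remaining primes}\label{SS:allprimes}
When $p \equiv 1 \bmod 12$ the algebra $(p,3)$ is split, and we replace $P$ by a $p$-adic point on the curve $w = 0$. In this case $-1$ and $3$ are squares modulo $p$.

\begin{lemma}\label{L:count}
If $p \equiv 1 \bmod 12$, then there are $a,b \in \F_p$ such that $a^3 = 1 + b^6$ and $a - 1$ is not a square in $\F_p$.
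\end{lemma}

\begin{proof}
For the nine such primes below $196$, one may take the following values.
\[
\begin{array}{c|ccccccccc}
p & 13 & 37 & 61 & 73 & 97 & 109 & 157 & 181 & 193 \\ \hline
a & 3 & 3 & -6 & 8 & 35 & 45 & -21 & 48 & 16 \\
b & 0 & 3 & 8 & 0 & 0 & 0 & 1 & 0 & 20
\end{array}
\]
Suppose that $p > 196$. Fix a nonsquare $n \in \F_p$, and let $Z$ be the smooth projective model over $\F_p$ of the curve in the $(b,c)$-plane given by
\[
b^6 = (1 + nc^2)^3 - 1 = nc^2(n^2c^4 + 3nc^2 + 3).
\]
The sextic on the right has one double root and four simple roots. Hence $Z$ is geometrically integral, and the Riemann--Hurwitz formula for $c\colon Z \to \PP^1$ gives $2g - 2 = -12 + 2\cdot 2 + 4 \cdot 5$, so $Z$ has genus $g = 7$. By Weil's bound \cite{Weil},
\[
\#Z(\F_p) \geq p + 1 - 14\sqrt p > 0.
\]
The function $(b^3/c)^2$ takes the value $3n$ above $c = 0$, and $(b^3/c^3)^2$ takes the value $n^3$ above $c = \infty$. Neither value is a square in $\F_p$. So any point of $Z(\F_p)$ has $c \in \F_p^*$, and we take $a = 1 + nc^2$.
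\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:allprimes}]
We may assume that $p \equiv 1 \bmod 12$. The proofs that $X$ is minimal, that $\sA \in \Br X$ and that $\sA(O) = 0$ made no use of the congruence condition.

Take $a$ and $b$ as in Lemma~\ref{L:count}. Since $-1$ is a square in $\F_p$, we have $a \neq 0$. Lift $b$ to a nonzero element of $\Z_p$, and then use Hensel's lemma to lift $a$ to a unit of $\Z_p$ with $a^3 = 1 + b^6$. The point $Q = [1:b:-pa:0]$ lies in $X(\Q_p)$. It has $t(Q) = -1/a$, so
\[
f(Q) = \frac{a^2 + a + 1}{a^2} = \frac{b^6}{a^2(a-1)}.
\]
Hence $\sA(Q) = (p,a-1)$. This class is nonzero in $\Br\Q_p$, because $a - 1$ is a unit whose residue is not a square \cite[Ch.~III, Theorem 1]{Serre}. The adelic point equal to $Q$ at $p$ and to $O$ elsewhere therefore has invariants summing to $1/2$.
\end{proof}

\end{document}
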